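\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\newcommand{\eps}{\varepsilon}
\newcommand{\tet}{\mathrm{tet}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Lower Bounds on Volumes of Knots with Random Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take the standard projection of the $(p,q)$-torus knot, with $3\le p<q$, and decide each crossing by tossing a coin. We prove that the expected volume of the resulting knot is comparable to the number of crossings, with constants that depend on neither $p$ nor $q$. A definite proportion of these knots have volume linear in the number of crossings. Similar bounds hold for billiard table diagrams and for other diagrams that contain a large braid. The proof decomposes the braid into rows and estimates the contribution of each row to the determinant.
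\end{abstract}

\maketitle

\section{Introduction}

All knots in this paper lie in $S^3$. We write $\vol(K)$ for the sum of the volumes of the hyperbolic pieces in the JSJ decomposition of the exterior of $K$. This is the usual volume when $K$ is hyperbolic. In general it is the Gromov norm multiplied by $v_{\tet}\approx 1.0149$, the volume of a regular ideal tetrahedron. The determinant $\det K=|\Delta_K(-1)|$ is the order of the first homology of the double branched cover. The letter $C$ stands for a positive universal constant, which may change from line to line.

A diagram with $c$ crossings always has volume at most $Cc$. Lower bounds are much harder to find, and those in the literature apply to special diagrams. Lackenby \cite{Lac} bounded the volume of an alternating link below by a linear function of its twist number, and Agol, Storm and Thurston \cite{AST} sharpened the constant. Futer, Kalfagianni and Purcell treated highly twisted diagrams \cite{FKP1} and many semi-adequate ones \cite{FKP2}; see their survey \cite{FKP3}. Adams, Capovilla-Searle, Li, Li, McErlean, Simons, Stewart and Wang \cite{A+} obtained remarkably accurate bounds by cutting a link into tangles and adding up volumes attached to the tangles.

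These results say little about a typical choice of crossings on a given projection. The bounds for special diagrams restrict the crossings everywhere. The method of \cite{A+} needs tangles that become hyperbolic when reflected, and a braid doubles to an unlink however complicated it is. Indeed, no braid can force any volume, since the rest of the diagram may undo it. A lower bound for typical diagrams has to show that such cancellation, which may take place over long distances, is unlikely.

We do this for the following model. Let $3\le p<q$ be coprime, and let $K_{p,q}$ be the closure of the braid
\[
(\sigma_1^{\pm1}\sigma_2^{\pm1}\cdots\sigma_{p-1}^{\pm1})^q,
\]
where all $c=(p-1)q$ signs are chosen independently and uniformly. Thus $K_{p,q}$ is a random knot with the same projection as the $(p,q)$-torus knot. Braids of this form are called quasitoric, and every knot is the closure of one \cite{Man}.

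\begin{theorem}\label{main}
There is a universal constant $\kappa>0$ such that the following hold.
\begin{enumerate}
\item For all $p$ and $q$, we have $\kappa c\le \mathbb{E}[\vol(K_{p,q})]\le Cc$.
\item If $c$ is larger than a universal constant, then $\vol(K_{p,q})\ge\kappa c$ with probability at least $1/13$.
\item If $r\geq 1$ is an integer and $c$ is large enough in terms of $r$, then with probability at least $1-2^{2-r/2}$, some set of at most $r(r-1)/2$ crossing changes turns $K_{p,q}$ into a knot of volume at least $\kappa c$.
\end{enumerate}
\end{theorem}

\begin{example}
The star model of Even-Zohar, Hass, Linial and Nowik \cite{EHLN} assigns random crossings to the star polygon with $2n+1$ edges. This is the case $(p,q)=(n,2n+1)$, so the expected volume in the star model has order $n^2$. The volume on this projection is zero when all the signs agree. It also has order $n^2$ when the diagram is alternating, by \cite{Lac}. So the mean over all choices of crossings is within a constant factor of the maximum.
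\end{example}

Volumes of random knots have mostly been studied by experiment; see the survey \cite{EZ}. The linear lower bounds of Obeidin \cite{Obe} and of Owad and Tsvietkova \cite{OT} concern random alternating diagrams. For random walks in the mapping class group of a fixed surface much more is known, including a law of large numbers for the volume \cite{Via}. There the constants depend on the surface, and the length of the walk tends to infinity first. The point of Theorem \ref{main} is its uniformity in $p$. In the star model, for instance, any two strands of the braid cross only a bounded number of times.

We do not prove that the probability in part (2) tends to $1$, nor that $K_{p,q}$ is usually hyperbolic, although we expect both. We have not tried to estimate $\kappa$, and our bounds do not approach the accuracy of those in \cite{A+}.

Theorem \ref{main} combines two independent results. The first, Theorem \ref{detthm}, says that random crossings in a braid make the determinant exponentially large with definite probability, whatever the rest of the diagram may be. The second, Theorem \ref{volthm}, says that an exponentially large determinant forces linear volume, provided the bridge number is small. The latter runs in the opposite direction to the Vol-Det inequality proposed for alternating links in \cite{CKP}.

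Here is the idea of the first result. We pass the crossings of the braid one at a time to the rest of the diagram, and follow a Lagrangian subspace in the homology of a double branched cover, in the manner of Frohman and Nicas \cite{FN}. We measure it in a sequence of norms chosen so that every pair of adjacent crossings increases its size on average. This is a version of Furstenberg's theorem \cite{Fur} that does not depend on the dimension. All of the growth could be lost at a single moment, when a strand leaves the braid. But the sign choices for which this happens give vectors in a common isotropic subspace, and so there are few of them. This last count follows the row-by-row arguments of Koml\'os and Odlyzko for random matrices \cite{Kom,Odl}.

For the second result, it is well known that torsion in homology is controlled by the volume together with the filling slopes on the thin part, and that the slopes cannot be omitted; see \cite{BGS,Liu}. We bound the slopes by viewing their coordinates as linking numbers, which can be estimated in the diagram. The estimate uses the area of a straightened $2$-skeleton, as in Cooper's work \cite{Coo}, and Gromov's way of projecting simplices to the pieces of a decomposition \cite{Gro}.

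In Section 2 we prove the theorem on determinants. In Section 3 we bound the determinant in terms of volume. In Section 4 we deduce Theorem \ref{main} and treat other projections.

\section{The main theorem for determinants}

\subsection{Definitions and statement of the theorem}

Put $\delta_n=\sigma_1\sigma_2\cdots\sigma_{n-1}$. We read braid words from bottom to top.

\begin{definition}
For $p\ge3$ and $k\ge0$, the \emph{block} $W(p,k)$ is the projection of the $p$-strand braid
\[
\delta_p^{\,k}\cdot\delta_p\,\delta_{p-1}\cdots\delta_2 .
\]
It has $N=k(p-1)+p(p-1)/2$ crossings. Each factor $\delta_n$ is a \emph{row}. The last $p-1$ rows are called \emph{capped}, because after the capped row $\delta_n$ the strand in position $n$ meets no more crossings. A knot diagram \emph{contains} the block if its projection meets some disk in $W(p,k)$.
\end{definition}

\begin{theorem}\label{detthm}
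There are universal constants $\kappa>0$ and $N_0$ with the following property. Suppose a knot diagram contains a block with $N\ge N_0$ crossings. Fix the crossings outside the block arbitrarily, choose those inside independently and uniformly, and call the resulting knot $K$. Then $\det K\ge e^{\kappa N}$ with probability at least $1/13$.

If moreover $N$ is large enough in terms of an integer $r\ge1$, then with probability at least $1-2^{2-r/2}$, changing at most $r(r-1)/2$ crossings of the block gives a knot of determinant at least $e^{\kappa N}$.
\end{theorem}

\subsection{Reduction to linear algebra}

Let $V_n$ be the real vector space with basis $u_1,\dots,u_{2n-2}$, and give it the symplectic form with $\omega(u_j,u_{j+1})=1$ and $\omega(u_i,u_j)=0$ for $|i-j|>1$. The basis spans a lattice on which $\omega$ is unimodular. A \emph{Lagrangian vector} is the wedge product $\psi\in\bigwedge^{n-1}V_n$ of a basis of a Lagrangian subspace. For $\eps=\pm1$, let
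\[
T_j^{\eps}x=x+\eps\,\omega(u_j,x)\,u_j .
\]

Let $u_n^{\omega}$ be the kernel of $\omega(u_n,\cdot)$. We identify $u_n^\omega/\RR u_n$ with $V_{n-1}$ by taking the images of
\begin{equation}\label{newbasis}
u_1,\ \dots,\ u_{n-2},\ \ u_{n-1}+u_{n+1},\ \ u_{n+2},\ \dots,\ u_{2n-2}
\end{equation}
as the standard basis. (For $n=2$ the quotient is $V_1=0$.) Define
\[
R_n\colon \textstyle\bigwedge^{n-1}V_n\to\bigwedge^{n-2}V_{n-1}
\]
by contracting with $\omega(u_n,\cdot)$ and then passing to this quotient. It takes a Lagrangian vector to a Lagrangian vector or to zero.

\begin{lemma}\label{reduction}
There is an integral Lagrangian vector $\psi_0\in\bigwedge^{p-1}V_p$, depending only on the diagram outside the block, with the following property. Start with $\psi_0$ and read the block from the bottom, applying $T_j^{\eps}$ at each crossing $\sigma_j^{\eps}$ and $R_n$ after each capped row $\delta_n$. The result is a number $D$ with $0<|D|\le\det K$.
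\end{lemma}

\begin{proof}
An $n$-strand braid in a ball has $2n$ endpoints. Order them from left to right along the bottom, and then from right to left along the top. The arcs joining consecutive endpoints lift to a chain of curves in the double branched cover $F$ of the boundary sphere. The first $2n-2$ of these identify $H_1(F;\ZZ)$ with the lattice in $V_n$. The double branched cover of the ball is a handlebody. For a braid $\beta$, let $M(\beta)$ be the kernel of the map from $H_1(F;\ZZ)$ to the homology of this handlebody, and let $m(\beta)$ be the wedge of a basis of $M(\beta)$.

Let $Y$ be the double branched cover of the ball outside the block. The kernel $\Lambda_0$ of $H_1(F;\ZZ)\to H_1(Y;\ZZ)$ is isotropic of rank $p-1$. Let $\psi_0$ be the wedge of a basis of $\Lambda_0$. If $\beta$ is the braid in the block, then the double branched cover of $K$ has first homology $H_1(Y;\ZZ)/M(\beta)$. This finite group contains $H_1(F;\ZZ)/(\Lambda_0+M(\beta))$. Hence
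\[
0<|\psi_0\wedge m(\beta)|\le\det K .
\]

It remains to compute the wedge product. A half twist lifts to a Dehn twist, so with a suitable orientation convention $m(\sigma_j^{\eps}\beta')=\pm T_j^{-\eps}m(\beta')$. Therefore
\[
|\psi\wedge m(\sigma_j^\eps\beta')|=|T_j^{\eps}\psi\wedge m(\beta')|.
\]
Suppose next that the $n$th strand of an $n$-strand braid $\beta'$ has no crossings, and let $\beta''$ be the braid formed by the other strands. Then $u_n$ bounds a disk in the handlebody for $\beta'$, and cutting along this disk gives the handlebody for $\beta''$. All but one of the arcs for $\beta''$ are arcs for $\beta'$. The remaining arc runs from the $(n-1)$st endpoint to the $(n+2)$nd, past the two deleted endpoints. Its lift has class $u_{n-1}\pm u_n\pm u_{n+1}$ and is disjoint from $u_n$, so the second sign is $+$. This is the identification \eqref{newbasis}. Thus $m(\beta')$ is, up to sign, the wedge of $u_n$ with a lift of $m(\beta'')$ to $u_n^\omega$, and
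\[
|\psi\wedge m(\beta')|=|R_n\psi\wedge m(\beta'')|.
\]
Applying these two rules along the block gives $|D|=|\psi_0\wedge m(\beta)|$.
\end{proof}

Since $D\ne0$, every vector met along the way is a nonzero Lagrangian vector. The simplest case already shows where the difficulty lies.

\begin{example}\label{lastcap}
Before the last row, the vector has the form $xu_1+yu_2\in V_2$. The last crossing and the map $R_2$ give $|D|=|x+\eps y|$. If $y=x+1$ is very large, one sign yields $2x+1$ and the other yields $1$. So a single step can erase everything gained before it. On the other hand, it cannot do so for both signs.
\end{example}

\subsection{A sequence of norms}

Call a Euclidean norm on $V_n$ \emph{compatible} if there is an orthogonal map $J$ with $J^2=-1$ and $\omega(x,y)=\langle Jx,y\rangle$. Equivalently, some orthonormal basis is symplectic. In this case $|\omega(x,y)|\le\|x\|\|y\|$, and $J\Lambda=\Lambda^\perp$ for every Lagrangian subspace $\Lambda$. A Euclidean norm induces one on each exterior power.

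We choose a compatible norm for each stage of the computation in Lemma \ref{reduction}. The norms are built backward from the last stage, and they do not depend on the signs of the crossings.

\begin{construction}\label{norms}
Suppose the norm on $V_{n-1}$ just after $R_n$ is given. Just before $R_n$, declare $u_{n-1},u_n$ to be orthonormal and orthogonal to their symplectic complement. That complement maps isomorphically to $V_{n-1}$, and we give it the norm from there.

Suppose the norm $\|\cdot\|$ just after a crossing $\sigma_j^{\pm1}$ is given. Put
\[
a=\|u_j\|^2,\qquad s=\sqrt{1+a^2},\qquad e=u_j/\sqrt a,\qquad f=Je .
\]
The norm $\|\cdot\|'$ just before the crossing is defined by
\[
\|\xi e+\eta f+z\|'^{\,2}=\xi^2/s+s\eta^2+\|z\|^2\qquad\text{for } z\perp e,f .
\]
We call $a$ the \emph{parameter} of the crossing.
\end{construction}

\begin{lemma}\label{bounds}
Every parameter lies in $[1/4,4]$. Just before $R_n$, we have $\|u_j\|\le2$ for all $j\le n$. In the initial norm,
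\[
\|\psi_0\|\ge 3^{-(p-1)/2}(k+2)^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $x=\xi e+\eta f+z$ we have $\eta^2=\omega(u_j,x)^2/a$. Since $s-1\le a$, it follows that
\[
\|u_j\|'^{\,2}=a/s<1,\qquad \|x\|'^{\,2}\le\|x\|^2+\omega(u_j,x)^2 .
\]
Write $\ell_i$ for the squared length of $u_i$ at a given stage. Passing backward through $\sigma_j$ makes $\ell_j$ less than $1$, adds at most $1$ to $\ell_{j-1}$ and $\ell_{j+1}$, and increases no other $\ell_i$.

The symplectic complement of $u_{n-1},u_n$ has the basis obtained from \eqref{newbasis} by replacing $u_{n-2}$ with $u_{n-2}+u_n$. So if $\bar\ell_i$ denote the values just after $R_n$, the values just before it are
\[
\ell_{n-2}=\bar\ell_{n-2}+1,\qquad \ell_{n-1}=\ell_n=1,\qquad \ell_{n+1}=\bar\ell_{n-1}+1,
\]
together with $\ell_i=\bar\ell_i$ for $i<n-2$ and $\ell_i=\bar\ell_{i-2}$ for $i>n+1$.

We now use backward induction on the rows. Suppose $\ell_1,\dots,\ell_{n-1}\le3$ at the top of a row $\delta_n$. As we go down the row, $\ell_j$ rises by at most $1$, then drops below $1$, and then rises by at most $1$. So these values are at most $4$ throughout the row and at most $2$ at its bottom. By the formulas above, the hypothesis then holds at the top of the row below.

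Hence every parameter is at most $4$. If $n\ge3$, each of $u_1,\dots,u_{n-1}$ has a neighbor in the same list, and $\ell_j\ell_{j+1}\ge\omega(u_j,u_{j+1})^2=1$. So every parameter is at least $1/4$. For $n=2$ the parameter is $1$.

In a capped row $\delta_n$, we have $\ell_n=1$ at the top and $\ell_n\le2$ at the bottom. By induction, $\ell_i\le3$ for all $i>n$. Each of the $k$ other rows adds at most $1$ to $\ell_p$. So initially $\ell_p\le k+2$ and all other $\ell_i$ are at most $3$. The functionals $\omega(u_i,\cdot)$ are integral and form a basis of the dual space. Thus the wedge of some $p-1$ of them takes a nonzero integer value on $\psi_0$, and Hadamard's inequality gives the last claim.
\end{proof}

From now on, each vector is measured in the norm of its own stage. The \emph{increment} of a step is the logarithm of the factor by which it changes the norm.

\subsection{The contribution of the crossings}

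Keep the notation of Construction \ref{norms}, and put $\lambda=s+a$, so that $\lambda^{-1}=s-a$. The vectors
\[
g_\pm=\frac{1}{\sqrt2}\Big(\frac{f}{\sqrt s}\pm\sqrt s\,e\Big)
\]
are orthonormal for $\|\cdot\|'$. They span the complex line through $u_j$, and the complex structure of $\|\cdot\|'$ takes $g_+$ to $g_-$. If $\Lambda$ is the Lagrangian subspace just before the crossing, put
\[
\theta=\min\{\dist(g_+,\Lambda),\ \dist(g_-,\Lambda)\},
\]
with distances measured in $\|\cdot\|'$.

\begin{lemma}\label{onecrossing}
The increment of a crossing has absolute value at most $\frac12\log\lambda$. Its average over the two signs is at least $\frac12\log(1+\mu\theta^2/2)$, where $\mu=\lambda+\lambda^{-1}-2$.
\end{lemma}

\begin{proof}
We have $T_j^\eps e=e$ and $T_j^\eps f=f+\eps ae$, so
\begin{equation}\label{images}
T_j^{\eps}g_\pm=\frac{f+(\eps a\pm s)e}{\sqrt{2s}} .
\end{equation}
These two vectors are orthogonal for $\|\cdot\|$, and their squared lengths are $\lambda^{\pm\eps}$. On the orthogonal complement of $e$ and $f$, the map $T_j^\eps$ is the identity and the two norms agree. So, as a map from the first norm to the second, $T_j^\eps$ has singular values $\lambda^{1/2},\lambda^{-1/2},1,\dots,1$. This proves the first claim.

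Let $\Pi$ be the Gram matrix of the orthogonal projections of $g_+$ and $g_-$ to $\Lambda$. Because $\Lambda$ is Lagrangian, it has the form
\[
\Pi=\begin{pmatrix}\alpha&\beta\\ \beta&1-\alpha\end{pmatrix},\qquad \theta^2=\min\{\alpha,1-\alpha\}.
\]
The squared norm of the Lagrangian vector is multiplied by
\[
\rho_\eps=\det\big(I+\operatorname{diag}(\lambda^{\eps}-1,\ \lambda^{-\eps}-1)\,\Pi\big).
\]
Expanding, we find
\[
\rho_{+}=\frac{(1+(\lambda-1)\alpha)^2}{\lambda}+\mu\beta^2,\qquad
\rho_{-}=\frac{(1+(\lambda-1)(1-\alpha))^2}{\lambda}+\mu\beta^2 .
\]
Thus $\rho_+\rho_-\ge(1+\mu\alpha(1-\alpha))^2\ge(1+\mu\theta^2/2)^2$. The average increment is $\frac14\log(\rho_+\rho_-)$.
\end{proof}

So no crossing has negative expected increment. We next show that two adjacent crossings cannot both be nearly neutral.

\begin{lemma}\label{twocrossings}
There is a universal $\kappa_0>0$ such that, for any two consecutive crossings in a row and any Lagrangian vector entering them, the expected sum of their increments is at least $\kappa_0$.
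\end{lemma}

\begin{proof}
Let the crossings be $\sigma_j^{\pm1}$ and $\sigma_{j+1}^{\pm1}$. Let $\|\cdot\|$ be the norm between them, with complex structure $J$. Keep the notation above for the first crossing, and let $h_+$ and $h_-=Jh_+$ be the vectors that play the role of $g_\pm$ for the second. Let $\theta_\eps$ be the value of $\theta$ at the second crossing when the first has sign $\eps$. By Lemma \ref{bounds}, $\lambda$ is bounded above and $\mu$ is bounded away from zero. So by Lemma \ref{onecrossing}, it suffices to show that $\theta$, $\theta_+$ and $\theta_-$ cannot all be less than a small universal constant $\tau$.

Suppose they are, and choose $g\in\{g_+,g_-\}$ within $\tau$ of $\Lambda$. The unit vector $y_\eps$ in the direction of $T_j^\eps g$ is within $\lambda\tau$ of $T_j^\eps\Lambda$. One of $h_\pm$ is within $\tau$ of the same subspace. Since this subspace is isotropic,
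\[
\min\{|\omega(y_\eps,h_+)|,\ |\omega(y_\eps,h_-)|\}\le(\lambda+1)\tau .
\]
Consider the Hermitian form $H(x,y)=\langle x,y\rangle+i\,\omega(x,y)$, and put $z_\eps=H(y_\eps,h_+)$. The last inequality says that the real or the imaginary part of $z_\eps$ has absolute value at most $(\lambda+1)\tau$.

The unit vectors $y_\eps$ and $h_+$ lie in the complex lines through $u_j$ and $u_{j+1}$. Here $\|u_j\|\le2$ and $\|u_{j+1}\|<1$, so
\[
|z_\eps|=\frac{|H(u_j,u_{j+1})|}{\|u_j\|\,\|u_{j+1}\|}\ge\frac12 .
\]
Thus, for small $\tau$, both $z_+$ and $z_-$ have argument close to a multiple of $\pi/2$. But by \eqref{images}, the angle between the real lines through $y_+$ and $y_-$ is
\[
\varphi=\arctan\lambda-\arctan\lambda^{-1}=\arctan a,
\]
so $z_-=\pm e^{\pm i\varphi}z_+$. As $a\in[1/4,4]$, the angle $\varphi$ is at least $\arctan(1/4)$ away from every multiple of $\pi/2$. This is a contradiction.
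\end{proof}

\subsection{The contribution of the caps}

\begin{lemma}\label{cap}
Consider a capped row $\delta_n$, with $m=n-1$ crossings, and fix the Lagrangian vector entering it. For all but at most $2^{\lfloor m/2\rfloor}$ of the $2^m$ choices of signs in the row, the increment of $R_n$ is at least $-2\log(100m^4)$.
\end{lemma}

\begin{proof}
We work in the norm just before $R_n$, in which $\|u_n\|=1$. Let $\Lambda$ be the subspace entering the row. For a sign vector $\eps=(\eps_1,\dots,\eps_m)$, put
\[
T_\eps=T_m^{\eps_m}\cdots T_1^{\eps_1},\qquad d_\eps=\dist(u_n,T_\eps\Lambda).
\]
Contraction with $\omega(u_n,\cdot)=\langle Ju_n,\cdot\rangle$ multiplies the norm by the length of the projection of $Ju_n$ to $T_\eps\Lambda$, which is $d_\eps$. The result represents a subspace of $T_\eps\Lambda$. Projecting along $u_n$ then multiplies the norm by the distance from $u_n$ to that subspace, which is at least $d_\eps$. So the increment is at least $2\log d_\eps$. Call $\eps$ \emph{bad} if $d_\eps<1/(100m^4)$.

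For any $z$, we have $T_\eps^{-1}z=z+\sum_{j=1}^mc_ju_j$, where
\[
c_{m+1}=0,\qquad c_j=-\eps_j\big(\omega(u_j,z)+c_{j+1}\big).
\]
By Lemma \ref{bounds}, $|c_j|\le2m\|z\|$, and so $\|T_\eps^{-1}z\|\le5m^2\|z\|$. Taking $z=u_n$ gives
\[
w_\eps=T_\eps^{-1}u_n=u_{m+1}+\sum_{j=1}^m c_ju_j,\qquad c_j=(-\eps_j)(-\eps_{j+1})\cdots(-\eps_m).
\]
As $\eps$ varies, $(c_1,\dots,c_m)$ runs once through $\{\pm1\}^m$.

If $\eps$ is bad, then $\|w_\eps\|\le5m^2$ and $\dist(w_\eps,\Lambda)\le1/(20m^2)$. Since $\Lambda$ is isotropic, any two bad sign vectors satisfy $|\omega(w_\eps,w_{\eps'})|\le1/2$. This number is an integer, so it is zero. Hence the bad vectors $w_\eps$ span an isotropic subspace of the span of $u_1,\dots,u_{m+1}$.

On that span, $\omega$ has rank $2\lceil m/2\rceil$, so an isotropic subspace has dimension at most $\lfloor m/2\rfloor+1$. The bad vectors all have last coordinate $1$, and therefore lie in an affine subspace of dimension at most $\lfloor m/2\rfloor$. A point of such a subspace is determined by $\lfloor m/2\rfloor$ of its coordinates. So the subspace contains at most $2^{\lfloor m/2\rfloor}$ vectors with entries $\pm1$.
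\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{detthm}]
The number $\log|D|$ is the sum of $\log\|\psi_0\|$ and the increments of all the steps.

Divide each row into pairs of consecutive crossings, with at most one crossing left over. There are at least $(N-1)/3$ pairs. Conditioned on all earlier signs, each pair has expected increment at least $\kappa_0$, and each leftover crossing has nonnegative expected increment. These increments are uniformly bounded. By Azuma's inequality, the increments of the crossings sum to at least $\kappa_0(N-1)/6$, except with probability at most $e^{-N/C}$.

By Lemma \ref{cap}, the capped row with $m$ crossings is bad with probability at most $2^{-\lceil m/2\rceil}$, conditioned on all earlier signs. So with probability at least
\[
\prod_{m\ge1}\big(1-2^{-\lceil m/2\rceil}\big)=\prod_{j\ge1}(1-2^{-j})^2>0.083,
\]
no row is bad. In that case the increments of the maps $R_n$ sum to at least $-Cp\log p$.

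When both events occur, Lemmas \ref{reduction} and \ref{bounds} give
\[
\log\det K\ \ge\ \kappa_0(N-1)/6-Cp\log p-\tfrac12\log(k+2).
\]
Since $p\le1+\sqrt{2N}$ and $k\le N$, the right side exceeds $\kappa_0N/7$ for large $N$. Also $0.083-e^{-N/C}>1/13$ for large $N$. This proves the first statement.

For the second, the probability that some capped row with $m\ge r$ is bad is at most $\sum_{m\ge r}2^{-m/2}<3.5\cdot2^{-r/2}$. If none is, go through the capped rows with $m<r$ in order, and choose new signs so that none of them is bad. This changes at most $r(r-1)/2$ crossings, and it changes the sum of the increments of the crossings by at most $Cr^2$. For $N$ large in terms of $r$, the same estimate applies, and the total probability of failure is at most $2^{2-r/2}$.
\end{proof}

\section{From determinants to volume}

\subsection{Statement of the theorem}

A connected sum of trefoils has a large determinant and no volume. A twist knot can have a large determinant and small volume. The bridge number and the logarithm in the next statement account for these two examples.

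\begin{theorem}\label{volthm}
Let $K$ be a knot with a diagram of $c$ crossings and with bridge number at most $b$. Then
\[
\log\det K\ \le\ C\,\big(\vol(K)+b\big)\,\log\Big(2+\frac{c}{\vol(K)+b}\Big).
\]
\end{theorem}

We may assume that $K$ is nontrivial. Let $X$ be its exterior. We will often use that $x\log(2+c/x)$ is increasing in $x$.

\subsection{Reduction to the hyperbolic pieces}

Cut $X$ along its JSJ tori into pieces $X_v$. We recall their structure from \cite{Bud}. Each piece is hyperbolic, or is a torus knot exterior, a cable space or a composing space. One boundary torus of $X_v$ bounds a solid torus containing $K$. Each of the others bounds a nontrivial knot exterior on the side away from $X_v$. Replacing each of these knot exteriors by a solid torus, whose meridian is the longitude of the exterior, turns $X_v$ into the exterior of a knot $K_v\subset S^3$.

Seifert's formula for satellites \cite{Sei}, applied repeatedly, gives
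\[
\Delta_K(t)=\prod_v\Delta_{K_v}(t^{w_v})
\]
up to units, for certain integers $w_v$. Hence $\det K$ is the product of the numbers $\det K_v$ over those $v$ for which $w_v$ is odd.

\begin{lemma}\label{seifert}
The Seifert fibered pieces contribute at most $Cb\log(2+c/b)$ to $\log\det K$.
\end{lemma}

\begin{proof}
We use the following theorem of Weidmann \cite{Wei}. If a finitely generated, noncyclic, freely indecomposable group of rank $b$ acts minimally on a tree, and no nontrivial element fixes a segment of more than $k$ edges, then the quotient graph has at most $1+2k(b-1)$ vertices.

The knot group has rank at most $b$. In the JSJ tree, a nontrivial element can fix two edges at a vertex only if the vertex is Seifert fibered and the element is a power of its regular fiber. Adjacent Seifert fibered pieces have different fibers. So we may take $k=2$, and there are at most $4b$ pieces.

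If $X_v$ is Seifert fibered, then $K_v$ is a torus knot or is trivial. Its Alexander polynomial has coefficients $0$ and $\pm1$, so $\det K_v\le1+\deg\Delta_{K_v}$. The degrees with $w_v\ne0$ sum to at most $\deg\Delta_K\le c$. The lemma follows from the concavity of the logarithm.
\end{proof}

For a hyperbolic piece, let $M_v$ be the interior of $X_v$ with its complete metric. Fix a Margulis constant. By \cite{BM}, the component of the thin part around a geodesic shorter than a suitable universal constant is a tube of radius at least $3$. From each such tube, and from each cusp of the thin part, delete the points at distance more than $2$ from its boundary. Call what remains $M_v^0$.

The injectivity radius of $M_v$ is at least $1/C$ on $M_v^0$. Each boundary component $T$ of $M_v^0$ is a flat torus with systole at least $1/C$. It has a collar $N_T=T\times[0,1]$ in $M_v^0$, with $T=T\times\{0\}$, that is $C$-bilipschitz to the Riemannian product. These collars are disjoint. So the set $\mathcal T$ of all such tori, over all hyperbolic pieces, has at most $C\vol(K)$ members.

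Each $T\in\mathcal T$ separates $S^3$. Let $\gamma_T$ be the slope on $T$ that is null-homologous on the side away from $M_v^0$. Filling $M_v^0$ along all the slopes $\gamma_T$ gives $S^3$, and $K_v$ is the core of one of the filling solid tori.

\begin{lemma}\label{hadamard}
For each hyperbolic piece,
\[
\log\det K_v\le C\vol(M_v)+C\sum_{T\subset\partial M_v^0}\log\big(2+\len(\gamma_T)\big).
\]
\end{lemma}

\begin{proof}
For a small universal $\epsilon$, choose a maximal $\epsilon$-separated set in the path metric of $M_v^0$. Join points at distance at most $3\epsilon$ by edges, and fill in all triangles. By the bounded geometry just described, this complex has the same fundamental group as $M_v^0$ and has at most $C\vol(M_v)$ triangles. Each $\gamma_T$ is represented in it by an edge loop with at most $C\len(\gamma_T)$ edges.

Pass to the double cover determined by $K_v$. Attach disks along the lifts of these loops, using the square of the loop in the case of the meridian of $K_v$. The first homology of the resulting complex has order $\det K_v$, and it is the torsion subgroup of the cokernel of the boundary map on $2$-chains. Its order is therefore at most the absolute value of any nonzero minor of largest size. By Hadamard's inequality, this is at most the product of the lengths of the attaching loops of all the $2$-cells.
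\end{proof}

\subsection{Lengths of the slopes}

The remaining task is the following.

\begin{proposition}\label{slopes}
There are numbers $a_T>0$ with $\sum_{T\in\mathcal T}a_T\le Cc$ and $\len(\gamma_T)\le Ca_T^4$.
\end{proposition}

The diagram enters through the next lemma. We write $|z|$ for the sum of the absolute values of the coefficients of a chain $z$.

\begin{lemma}\label{triangulation}
There is a triangulation of $S^3$ with at most $Cc$ tetrahedra, having $X$ as a subcomplex, in which every $1$-cycle $z$ bounds a $2$-chain whose coefficients have absolute value at most $C|z|$.
\end{lemma}

\begin{proof}
Triangulate the projection sphere with at most $Cc$ triangles, so that the projection is a subcomplex and the crossings have disjoint closed stars. Take the suspension. At a crossing $x$, let the overstrand run along edges $yx$ and $xy'$. Replace these by the segments from $y$ and $y'$ to the midpoint of the edge joining $x$ to the north pole. This realizes $K$ in the first barycentric subdivision, and hence $X$ in the third.

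In the suspension, join each equatorial vertex to the north pole by an edge, and join the south pole to the north pole through a fixed equatorial vertex. Any edge, closed up using these paths, bounds a $2$-chain with coefficients $0$ and $\pm1$. For an edge not containing the south pole, this chain is a single triangle or zero. For the other edges, it is the suspension of a simple path in the equator. Summing over the edges of a cycle proves the filling property for the suspension.

A cycle $z$ in the third subdivision can be pushed to a cycle of no greater norm in the suspension. Each edge moves within one simplex, which is subdivided in a fixed way. So the push is carried out by a $2$-chain of norm at most $C|z|$, and the filling property passes to the subdivision.
\end{proof}

We now project this triangulation to the hyperbolic pieces. The universal cover $\widetilde X$ is divided by planes into \emph{chambers}, arranged in a tree. Let $P$ be a chamber over a hyperbolic piece. Its interior is a copy of $\HH^3$, and its boundary planes correspond to parabolic points. Define $\pi_P$ on $\widetilde X$ to be the identity on the interior of $P$. Send any other point to the parabolic point of the boundary plane of $P$ that contains it or separates it from the interior of $P$.

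For a singular simplex $\sigma$ of $X$, choose a lift, and let $\sigma_P$ be the straight simplex spanned by the images of its vertices under $\pi_P$. Since the chambers form a tree, there is at most one $P$ for which three given points have distinct images. So if $\sigma$ is a triangle or a tetrahedron, at most one $\sigma_P$ is nondegenerate.

Let $\beta$ be a closed form of degree $2$ or $3$ with compact support in $M_v$. Put
\[
\widehat\beta(\sigma)=\sum_P\int_{\sigma_P}\beta ,
\]
summing over the chambers above $X_v$. By Stokes' theorem, $\widehat\beta$ is a cocycle. It vanishes on simplices in $\partial X$. We claim that
\begin{equation}\label{straight}
\widehat\beta(S)=\int_S\beta
\end{equation}
whenever $\partial S$ is a chain in $\partial X$ plus, in degree $2$, a closed geodesic polygon in $M_v$.

Indeed, adding a boundary or a chain in $\partial X$ to $S$ changes neither side. So we may assume that each simplex of $S$ lies in a single piece. Those outside $X_v$ contribute nothing. For those in $X_v$, the passage from $\sigma$ to $\sigma_P$ is the usual straightening. This homotopy fixes the polygon and keeps the rest of the boundary in the cusps, away from the support of $\beta$. So it preserves the integral.

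Apply \eqref{straight} in degree $3$ to the fundamental cycle from Lemma \ref{triangulation}. It shows that the projected tetrahedra cover almost every point of $M_v$ with signed multiplicity one. In particular,
\begin{equation}\label{upper}
\vol(K)\le Cc .
\end{equation}

\begin{proof}[Proof of Proposition \ref{slopes}]
Let $a_T$ be the total area of the projected triangles inside $N_T$ plus the total volume of the projected tetrahedra inside $N_T$, both counted with multiplicity. A straight triangle has area at most $\pi$, and a straight tetrahedron has volume at most $v_{\tet}$. Hence $\sum_Ta_T\le Cc$.

Fix $T\subset\partial M_v^0$, and let $A$ be its area. The projected tetrahedra cover $N_T$, so $1/C\le A\le Ca_T$. Choose a reduced basis $s_1,s_2$ of $H_1(T;\ZZ)$. The product of their lengths is at most $2A/\sqrt3$, so each has length at most $CA$. It suffices to show that the intersection numbers satisfy
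\begin{equation}\label{goal}
|s_i\cdot\gamma_T|\le Ca_T^3\qquad(i=1,2),
\end{equation}
since up to sign these are the coordinates of $\gamma_T$ in this basis.

\textbf{The intersection number as an integral.}
Let $\gamma'$ be the slope on $T$ that is null-homologous on the side containing $M_v^0$. By the Mayer--Vietoris sequence, $\gamma_T$ and $\gamma'$ form a basis of $H_1(T;\ZZ)$. The constant $1$-forms on $T$ that represent intersection with $s_1$ and $s_2$ have norms $\len(s_j)/A\le C$. At least one of them, say $\zeta$, has a nonzero integer period on $\gamma'$.

Let $\chi$ be a fixed smooth function on $[0,1]$ that is $0$ near $[0,2/3]$ and $1$ near $1$. Put $\beta=d\chi\wedge\zeta$ on $N_T$, and extend it by zero to $S^3$. This is a closed form with $\|\beta\|_\infty\le C$.

Let $s$ be a loop in $T\times(0,2/3)$ in the class $s_i$, and let $S$ be any $2$-chain in $S^3$ bounded by $s$. The integral of $\beta$ over $S$ does not depend on the choice of $S$. Write $s_i=n\gamma_T+n'\gamma'$, so that $|n'|=|s_i\cdot\gamma_T|$. We may choose $S$ to meet $T\times[2/3,1]$ in $n'$ copies of the annulus $\gamma'\times[2/3,1]$. Therefore
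\begin{equation}\label{linking}
\Big|\int_S\beta\,\Big|=|n'|\,|\zeta(\gamma')|\ge|s_i\cdot\gamma_T| .
\end{equation}

\textbf{Choosing the loop.}
Fix a small universal $\epsilon$. Place $\nu\le CA$ points along a flat geodesic in $T\times\{1/3\}$ in the class $s_i$, with consecutive points at most $\epsilon$ apart. Move each independently to a uniformly random point of the $\epsilon$-ball around it, and let $s$ be the resulting geodesic polygon. Lift $s$ to a path in a chamber $P$, with vertices $y_0,\dots,y_\nu$ and segments $e_0,\dots,e_{\nu-1}$.

Consider the graph dual to the lifted triangulation of $\widetilde X$. Let $\mu_j$ be the $0$-chain that records, with signs, the tetrahedra whose projections to $P$ contain $y_j$. Let $\phi_j$ be the $1$-chain that records, with signs, the triangles whose projections to $P$ are crossed by $e_j$. Triangles in $\partial\widetilde X$ have degenerate projections and do not appear. Almost surely these chains are well defined and finite, the coefficients of $\mu_j$ sum to $1$, and
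\[
\partial\phi_j=\mu_{j+1}-\mu_j .
\]

The expected value of $|\mu_j|$ is at most $C$ times the volume of projected tetrahedra in a small ball embedded in $N_T$. By the Crofton formula, the expected value of $|\phi_j|$ is at most $C$ times the area of projected triangles in such a ball. So we can choose $s$ with
\[
\sum_j\big(|\mu_j|+|\phi_j|\big)\le C\nu a_T\le Ca_T^2 .
\]

\textbf{Moving the loop into the triangulation.}
Send each tetrahedron of $X$ to one of its vertices. Send each dual edge to a path of at most two edges, passing through a vertex of the triangle that it crosses. Lifting these choices, we may regard $\mu_j$ and $\phi_j$ as chains in the $1$-skeleton of $\widetilde X$. The deck transformation taking $y_0$ to $y_\nu$ takes $\mu_0$ to $\mu_\nu$. So $\sum_j\phi_j$ projects to a simplicial cycle $z$ in $X$, and $|z|\le Ca_T^2$.

Join $y_j$ by a path to each vertex of $\mu_j$. This gives a singular $1$-chain $t_j$ with $\partial t_j=\mu_j-y_j$ and $|t_j|\le|\mu_j|$. Take $t_\nu$ to be the translate of $t_0$. Then $e_j+t_{j+1}-\phi_j-t_j$ is a cycle in the simply connected space $\widetilde X$. By coning, it bounds a singular $2$-chain of no greater norm. Summing over $j$ and projecting to $X$, we obtain a chain $S_1$ with
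\[
\partial S_1=s-z,\qquad |S_1|\le Ca_T^2 .
\]

\textbf{The estimate.}
By Lemma \ref{triangulation}, $z$ bounds a simplicial chain $S_2$ in $S^3$ with coefficients at most $Ca_T^2$. Let $S_2'$ be the part of $S_2$ in $X$. By \eqref{straight},
\[
\int_{S_1+S_2}\beta=\widehat\beta(S_1)+\widehat\beta(S_2') .
\]
The cocycle $\widehat\beta$ is bounded by $\pi\|\beta\|_\infty$, so the first term is at most $Ca_T^2$ in absolute value. Since $\beta$ is supported in $N_T$, the sum of $|\widehat\beta|$ over all triangles of $X$ is at most $\|\beta\|_\infty a_T$. So the second term is at most $Ca_T^3$ in absolute value. Together with \eqref{linking}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volthm}]
Suppose there is a hyperbolic piece, and put $V=\vol(K)$. By Lemma \ref{hadamard} and Proposition \ref{slopes}, the hyperbolic pieces contribute at most
\[
CV+C\sum_{T\in\mathcal T}\log(2+a_T)
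\]
to $\log\det K$. There are at most $CV$ terms in the sum, and $\sum_Ta_T\le Cc$. By concavity, this contribution is at most $CV\log(2+c/V)$. Adding the bound of Lemma \ref{seifert} completes the proof.
\end{proof}

\section{Applications to knot theory}

\subsection{Diagrams containing a block}

Combining the two theorems gives a bound that places no condition on the crossings outside the block.

\begin{theorem}\label{general}
There are universal constants $\kappa>0$ and $N_0$ with the following property. Suppose a knot diagram with $c$ crossings contains a block with $N\ge N_0$ crossings, and that every knot with this projection has bridge number at most $b$. If the crossings of the block are chosen independently and uniformly, then with probability at least $1/13$,
\[
\vol(K)\ \ge\ \frac{\kappa N}{\log(2+c/N)}-b .
\]
If $N$ is large enough in terms of $r$, then with probability at least $1-2^{2-r/2}$ the same inequality holds after at most $r(r-1)/2$ crossing changes.
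\end{theorem}

\begin{proof}
Suppose that $K$ satisfies the determinant bound of Theorem \ref{detthm}, and put $x=N/(\vol(K)+b)$. Theorem \ref{volthm} gives
\[
x\le C\log(2+xc/N)\le C\log(2+x)+C\log(2+c/N).
\]
Hence $x\le C\log(2+c/N)$, which is the stated inequality.
\end{proof}

\subsection{Torus knot projections}

\begin{proof}[Proof of Theorem \ref{main}]
Number the factors of $\delta_p^{\,p-1}$ by $i=0,\dots,p-2$, and split the $i$th factor as $\delta_{p-i}\cdot(\sigma_{p-i}\cdots\sigma_{p-1})$. The second part commutes with the first part of every later factor. So, after a planar isotopy, $\delta_p^{\,p-1}$ begins with $\delta_p\delta_{p-1}\cdots\delta_2$. The projection of $K_{p,q}$ therefore contains $W(p,q-p+1)$, for which
\[
N=(p-1)(q-p/2+1)\ge c/2 .
\]
Every knot with this projection has bridge number at most $p\le\sqrt c+1$. Conditioning on the crossings outside the block and applying Theorem \ref{general} proves parts (2) and (3).

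The upper bound in part (1) is \eqref{upper}. The lower bound follows from part (2) for all but finitely many pairs $(p,q)$. For each remaining pair, the alternating choice of crossings gives a hyperbolic knot by \cite{Men}. So the expected volume is positive, and we may decrease $\kappa$ to cover these pairs.
\end{proof}

\subsection{Billiard table diagrams}

Let $3\le m<n$ be coprime. A billiard ball leaves a corner of the table $[0,m]\times[0,n]$ with slope $1$ and travels until it reaches another corner. Closing its path by an arc outside the table gives a knot projection. Its $c=(m-1)(n-1)/2$ crossings are the interior lattice points $(i,j)$ with $i+j$ even. Random crossings on this projection give another of the models discussed in \cite{EZ}.

\begin{corollary}
There is a universal constant $\kappa>0$ such that, whenever $c$ is sufficiently large, the billiard table knot with random crossings has volume at least $\kappa c$ with probability at least $1/13$. Its expected volume is comparable to $c$, uniformly in $m$ and $n$.
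\end{corollary}

\begin{proof}
Inside the table, the crossing at $(i,j)$ is the braid generator $\sigma_i$, and the crossings $(i,2t+i)$ for fixed $t\ge0$ form a row. The highest crossing of a block $W(p,k)$ built from these rows has $j=2k+2p-3$.

If $n\ge2m-2$, the projection contains $W(m,\lfloor n/2\rfloor-m+1)$, and $N\ge c/2$. Otherwise it contains $W(\lfloor n/2\rfloor+1,0)$ along the side $i=0$, and $N\ge c/4$. In both cases the bridge number is at most $m\le C\sqrt c$. Now apply Theorem \ref{general} and \eqref{upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A+} C.~Adams, M.~Capovilla-Searle, D.~Li, L.~Q.~Li, J.~McErlean, A.~Simons, N.~Stewart and X.~Wang, \emph{Lower bounds on volumes of hyperbolic 3-manifolds via decomposition}, arXiv:2111.06319.

\bibitem{AST} I.~Agol, P.~Storm and W.~Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. 20 (2007).

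\bibitem{BGS} U.~Bader, T.~Gelander and R.~Sauer, \emph{Homology and homotopy complexity in negative curvature}, J. Eur. Math. Soc. 22 (2020).

\bibitem{BM} R.~Brooks and J.~P.~Matelski, \emph{Collars in Kleinian groups}, Duke Math. J. 49 (1982).

\bibitem{Bud} R.~Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. 52 (2006).

\bibitem{CKP} A.~Champanerkar, I.~Kofman and J.~Purcell, \emph{Geometrically and diagrammatically maximal knots}, J. Lond. Math. Soc. 94 (2016).

\bibitem{Coo} D.~Cooper, \emph{The volume of a closed hyperbolic 3-manifold is bounded by $\pi$ times the length of any presentation of its fundamental group}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem{EZ} C.~Even-Zohar, \emph{Models of random knots}, J. Appl. Comput. Topol. 1 (2017).

\bibitem{EHLN} C.~Even-Zohar, J.~Hass, N.~Linial and T.~Nowik, \emph{Invariants of random knots and links}, Discrete Comput. Geom. 56 (2016).

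\bibitem{FN} C.~Frohman and A.~Nicas, \emph{The Alexander polynomial via topological quantum field theory}, in Differential Geometry, Global Analysis, and Topology, CMS Conf. Proc. 12 (1991).

\bibitem{Fur} H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem{FKP1} D.~Futer, E.~Kalfagianni and J.~Purcell, \emph{Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. 78 (2008).

\bibitem{FKP2} D.~Futer, E.~Kalfagianni and J.~Purcell, \emph{Guts of Surfaces and the Colored Jones Polynomial}, Lecture Notes in Math. 2069, Springer, 2013.

\bibitem{FKP3} D.~Futer, E.~Kalfagianni and J.~Purcell, \emph{A survey of hyperbolic knot theory}, arXiv:1708.07201.

\bibitem{Gro} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. 56 (1982).

\bibitem{Kom} J.~Koml\'os, \emph{On the determinant of $(0,1)$ matrices}, Studia Sci. Math. Hungar. 2 (1967).

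\bibitem{Lac} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London Math. Soc. 88 (2004).

\bibitem{Liu} Y.~Liu, \emph{Entropy versus volume via Heegaard diagrams}, arXiv:2312.14255.

\bibitem{Man} V.~O.~Manturov, \emph{A combinatorial representation of links by quasitoric braids}, European J. Combin. 23 (2002).

\bibitem{Men} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984).

\bibitem{Obe} M.~Obeidin, \emph{Volumes of random alternating link diagrams}, arXiv:1611.04944.

\bibitem{Odl} A.~M.~Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988).

\bibitem{OT} N.~Owad and A.~Tsvietkova, \emph{Random meander model for links}, arXiv:2205.03451.

\bibitem{Sei} H.~Seifert, \emph{On the homology invariants of knots}, Quart. J. Math. 1 (1950).

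\bibitem{Via} G.~Viaggi, \emph{Volumes of random 3-manifolds}, J. Topol. 14 (2021).

\bibitem{Wei} R.~Weidmann, \emph{The Nielsen method for groups acting on trees}, Proc. London Math. Soc. 85 (2002).

\end{thebibliography}

\end{document}
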